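\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title[Stationary solutions to the Landau--Coulomb equation]
{Existence of stationary solutions to \\ the Landau--Coulomb equation in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Landau equation with Coulomb interaction has a stationary weak solution between two diffusely reflecting plates. The temperatures and tangential velocities of the plates, as well as the total mass, are arbitrary, and the collision kernel is not truncated. The solution has constant fluxes of mass, momentum and energy, and it satisfies the entropy inequality. The proof combines Schauder's theorem with a lower bound on the density of fast particles, through which the entropy production controls the velocity derivatives.
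\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A plasma between a hot and a cold wall is a basic example of a system kept out of equilibrium. For small gradients, heat transport in a plasma is described by the theory of Spitzer and H\"arm \cite{SH}. For steep gradients it becomes nonlocal \cite{LMV}, and one has to return to a kinetic description. This paper is concerned with the stationary Landau equation
\begin{equation}\label{eq:landau}
v_1\partial_x f=Q(f)\qquad\mbox{in }(0,1)\times\R^3,
\end{equation}
where $f=f(x,v)\ge0$ is the distribution of the particles and
\[
Q(f)=\Div_v\int_{\R^3}a(v-w)\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\,dw,
\qquad a(z)=\frac{|z|^2\mathrm{Id}-z\otimes z}{|z|^3}.
\]

For the Boltzmann equation with angular cutoff, the corresponding problem has a large-data theory. Arkeryd, Cercignani and Illner \cite{ACI} constructed measure solutions in a slab for truncated kernels, and Arkeryd and Nouri \cite{AN1,AN2} obtained $L^1$ solutions with prescribed weighted mass. General domains with nearly constant wall temperature are treated in \cite{EGKM}. For the Landau equation, the evolution problem with boundaries has been solved near a Maxwellian \cite{CM,DLSS,GHJO}, and weak shock profiles are constructed in \cite{ABN}. For large data, the Cauchy problem is solved in the class of renormalized solutions with a defect measure \cite{V1}. That theory rests on a bound for the entropy, which is not available for stationary solutions. To our knowledge, the existence of stationary solutions to the Landau equation far from equilibrium, at arbitrary Knudsen number, has remained open. We establish it here for the slab, without renormalization and without defect measure.

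Below, we describe the boundary conditions and define weak solutions. We then state the results and outline the proof.

\subsection{The Landau equation between two plates}

\subsubsection{Diffuse reflection}
For $j=0,1$, the plate $x=j$ has temperature $T_j>0$ and velocity $U_j\in\R^3$, with $U_j\cdot e_1=0$. We set
\[
\mu_j(v)=\frac1{2\pi T_j^2}\exp\Big(-\frac{|v-U_j|^2}{2T_j}\Big),
\qquad\mbox{so that}\qquad \int_{\pm v_1>0}|v_1|\mu_j\,dv=1 .
\]
The trace $\gamma_j$ of $f$ at $x=j$ is required to satisfy
\begin{equation}\label{eq:bc}
\begin{aligned}
\gamma_0&=J_0\mu_0\quad\mbox{for }v_1>0,&\qquad J_0&=\int_{v_1<0}|v_1|\gamma_0\,dv,\\
\gamma_1&=J_1\mu_1\quad\mbox{for }v_1<0,& J_1&=\int_{v_1>0}|v_1|\gamma_1\,dv.
\end{aligned}
\end{equation}
Since no particle leaves the slab, we also prescribe the mass:
\begin{equation}\label{eq:mass}
\int_0^1\rho\,dx=M,\qquad \rho(x)=\int_{\R^3}f\,dv .
\end{equation}
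A slab of any other width reduces to this one by a scaling that preserves $M$. Thus $M$ plays the role of the inverse Knudsen number.

\subsubsection{Weak solutions}
Throughout the paper $\jv=(1+|v|^2)^{1/2}$, $B_V$ is the ball of radius $V$ centered at the origin, a star denotes evaluation at $w$, and
\[
z=v-w,\qquad F=ff_*,\qquad \xi=\frac{\nabla_vf}{f}\quad(\xi=0\mbox{ where }f=0).
\]
The weak form of the collision operator is $\Q(f,\vphi)=\iint F\,L\vphi\,dv\,dw$, with
\begin{equation}\label{eq:L}
L\vphi=\frac12a(z):(\nabla^2\vphi+\nabla^2\vphi_*)+(\Div a)(z)\cdot(\nabla\vphi-\nabla\vphi_*).
\end{equation}
If $\vphi\in C_c^\infty(\R^3)$, then $|L\vphi|\le C/|z|$, and $L\vphi=0$ unless $v$ or $w$ lies in the support of $\vphi$. Hence the integral converges absolutely for $f\in L^1\cap L^3_{\rm loc}(\R^3)$.

We call $(f,\gamma_0,\gamma_1)$ a \emph{weak solution} of \eqref{eq:landau}--\eqref{eq:mass} if the following hold. The three functions are non-negative, $f$ and $|v_1|\gamma_j$ are integrable, $f(x,\cdot)\in L^3_{\rm loc}$ for a.e.\ $x$, and \eqref{eq:bc}, \eqref{eq:mass} are satisfied. Moreover, for every $\vphi\in C_c^\infty([0,1]\times\R^3)$, the function $x\mapsto\Q(f,\vphi)$ is integrable and
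\begin{equation}\label{eq:weak}
\int v_1\big(\gamma_1\vphi(1,v)-\gamma_0\vphi(0,v)\big)dv
=\int_0^1\!\!\int v_1f\,\partial_x\vphi\,dv\,dx+\int_0^1\Q(f,\vphi)\,dx .
\end{equation}
The test functions are not required to vanish near $v_1=0$.

\subsection{Main results}

\subsubsection{Existence for arbitrary data}
\begin{theorem}\label{thm:main}
Let $M,T_0,T_1>0$, and let $U_0,U_1$ be orthogonal to $e_1$. Then \eqref{eq:landau}--\eqref{eq:mass} has a weak solution. Its density $\rho$ belongs to $L^2(0,1)$ and is bounded below by a positive constant, and
\begin{gather*}
\operatorname*{ess\,sup}_{x}\int v_1^2\jv f\,dv+\int_0^1\!\!\int\frac{|\nabla_v\sqrt f|^2}{\jv^3}\,dv\,dx<\infty,\\
\int|v_1|\gamma_j\big(\jv^2+|\log\gamma_j|\big)\,dv<\infty\qquad(j=0,1).
\end{gather*}
\end{theorem}

Sections \ref{sec:apriori} to \ref{sec:existence} contain the proof. The natural bounds concern the pressure $\int v_1^2f\,dv$, the fluxes at the plates, and the entropy production
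\[
D(f)=\frac12\iint F\,\frac{|z\times(\xi-\xi_*)|^2}{|z|^3}\,dv\,dw .
\]
Taken separately, none of them prevents the mass from condensing into a cold Maxwellian, or from escaping to infinity along the plane $v_1=0$.

We follow Arkeryd and Nouri \cite{AN1,AN2} in combining the entropy production with a lower bound on the particles coming from the plates. They read this bound from the loss term of the Boltzmann operator, which has no counterpart here. Indeed, the Coulomb singularity allows a cold beam of small mass to drag all particles of nearby velocity. The main step is Lemma \ref{lem:fast}, where collisions with small relative velocity are estimated by $D(f)$ and all others by the mass. We find that a weighted flux of particles with speed of order $R$ loses at most a factor $e^{-CR}$ across the slab, up to an error which is smaller than the Gaussian tail emitted by the plate. These fast particles make $D(f)$ coercive at every $x$. To rule out escape of mass, we then use the fact that $D(f)$ penalizes anisotropy of the relative velocities.

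\subsubsection{Conservation laws and entropy}
We fix a smooth, radial, radially non-increasing function $\zeta$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and we write $\zeta_V(v)=\zeta(v/V)$.

\begin{theorem}\label{thm:entropy}
The solution constructed in Theorem \ref{thm:main} has the following properties.

{\rm(i)} There exist $\Pi\in\R^3$ and $q\in\R$ such that
\[
\lim_{V\to\infty}\int v_1\Big(1,v,\frac{|v|^2}2\Big)\zeta_Vf\,dv
=\int v_1\Big(1,v,\frac{|v|^2}2\Big)\gamma_j\,dv=(0,\Pi,q)\qquad(j=0,1),
\]
where the limit is taken in $L^\infty(0,1)$.

{\rm(ii)} We have
\begin{equation}\label{eq:clausius}
\int_0^1D(f)\,dx\le\frac{q-U_1\cdot\Pi}{T_1}-\frac{q-U_0\cdot\Pi}{T_0},
\end{equation}
and the right-hand side is strictly positive if $(T_0,U_0)\ne(T_1,U_1)$.
\end{theorem}

In particular, between plates at rest at different temperatures, a non-zero amount of heat flows from the hot plate to the cold one.

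\begin{remark}
We do not prove that the solution is unique or smooth, nor that $|v|^2f$ is integrable inside the slab. This is why the interior fluxes in (i) are written as limits. The fluxes of mass and normal momentum, and all fluxes at the plates, converge absolutely. The proof uses that the pressure is independent of $x$, and it does not cover general three-dimensional domains.
\end{remark}

\section{A priori estimates for the collision operator}\label{sec:apriori}

In this section $f$ depends on $v$ only. We say that $f\ge0$ is \emph{admissible} if $\jv^k(f+|\nabla f|)\in L^1$ for all $k$ and $f|\xi|^2\in L^1$. A \emph{test function} is a smooth function of $v$ with bounded second derivatives. For $0<\eps\le1$, we regularize the kernel by
\[
a_\eps(z)=k_\eps(z)\big(|z|^2\mathrm{Id}-z\otimes z\big),\qquad k_\eps(z)=(|z|^2+\eps^2)^{-3/2},
\]
so that $\Div a_\eps=-2k_\eps z$. We define $Q_\eps$, $L_\eps$ and $\Q_\eps$ with $a_\eps$ in place of $a$, and we set
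\[
G=z\times(\xi-\xi_*),\qquad D_\eps(f)=\frac12\iint k_\eps F|G|^2\,dv\,dw .
\]
The constants below do not depend on $\eps$.

\subsection{Integration by parts on collision spheres}
Let $Z(v,w)$ be a smooth vector field with $Z\cdot z=0$, such that $Z$ and $\nabla Z$ grow at most polynomially. Let $\kappa$ be a bounded measurable function of $v+w$ and $|z|$. For admissible $f$,
\begin{equation}\label{eq:ibp}
\iint\kappa F\,(\nabla_v-\nabla_w)\cdot Z\,dv\,dw=-\iint\kappa F\,Z\cdot(\xi-\xi_*)\,dv\,dw .
\end{equation}
For smooth $\kappa$ this holds because $(\nabla_v-\nabla_w)\kappa$ is parallel to $z$. The general case follows by approximation.

Our first lemma applies, to close pairs only, the estimate on which Villani's $H$-solutions \cite{V2} are based. We denote by $N_\vphi(v,w)$ the maximum of the operator norm $|\nabla^2\vphi|$ on the segment $[v,w]$.

\begin{lemma}\label{lem:split}
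For $f$ admissible, $\vphi$ a test function and $\delta>0$,
\begin{equation}\label{eq:near}
\Big|\iint_{|z|<\delta}F\,L_\eps\vphi\Big|\le D_\eps(f)^{1/2}\Big(\iint_{|z|<\delta}F\,|z|\,N_\vphi^2\Big)^{1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:far}
|L_\eps\vphi|\le\frac{|\nabla^2\vphi|+|\nabla^2\vphi_*|}{|z|}+\frac{2|\nabla\vphi-\nabla\vphi_*|}{|z|^2}\le\frac{4N_\vphi}{|z|}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
|\Q_\eps(f,\vphi)|\le\|\nabla^2\vphi\|_\infty\Big(\sqrt{\delta D_\eps(f)}\,\rho+\frac{4\rho^2}\delta\Big).
\end{equation}
\end{lemma}
\begin{proof}
The field $Z=a_\eps(\nabla\vphi-\nabla\vphi_*)$ satisfies $(\nabla_v-\nabla_w)\cdot Z=2L_\eps\vphi$. We apply \eqref{eq:ibp} with $\kappa=1_{|z|<\delta}$, and then the Cauchy--Schwarz inequality for the non-negative matrix $a_\eps$. Since
\[
a_\eps(\xi-\xi_*)\cdot(\xi-\xi_*)=k_\eps|G|^2,\qquad |a_\eps|\le|z|^{-1},\qquad |\nabla\vphi-\nabla\vphi_*|\le|z|N_\vphi,
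\]
this gives \eqref{eq:near}. The bounds $\operatorname{tr}a_\eps\le2/|z|$ and $|\Div a_\eps|\le2/|z|^2$ give \eqref{eq:far}.
\end{proof}

The next lemma says that relative velocities cannot be mostly tangential unless entropy is produced.

\begin{lemma}\label{lem:iso}
For $\Lambda\ge1$ and $V\ge0$, let $\Omega_{\Lambda,V}=\{|z|\le\Lambda,\ |v+w|\ge V\}$. If $f$ is admissible, then
\[
\iint_{\Omega_{\Lambda,V}}F|z|^2\le3\iint_{\Omega_{\Lambda,V}}Fz_1^2
+C\Lambda^{5/2}\Big(D_\eps(f)\iint_{\Omega_{\Lambda,V}}Fz_1^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
For $Z=z_1(|z|^2e_1-z_1z)$ we have
\[
(\nabla_v-\nabla_w)\cdot Z=2(|z|^2-3z_1^2),\qquad Z\cdot(\xi-\xi_*)=z_1(z\times e_1)\cdot G .
\]
We use \eqref{eq:ibp} with $\kappa=1_{\Omega_{\Lambda,V}}$, the Cauchy--Schwarz inequality, and the bound $|z|^2/k_\eps\le C\Lambda^5$ on $\Omega_{\Lambda,V}$.
\end{proof}

\subsection{Fisher information and density}
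We introduce the weighted Fisher information
\[
I(f)=\int\jv^{-3}\big(|\xi|^2+|v\times\xi|^2\big)f\,dv
\]
and the vectors $n^1=(1,0,0)$, $n^2=(1,1,0)$, $n^3=(1,0,1)$. The following lemma uses the method of Desvillettes \cite{D}, in which $\xi$ is recovered from moments of $G$. We localize these moments, so that no bound on the mass, energy or entropy of $f$ is needed.

\begin{lemma}\label{lem:fisher}
Let $f$ be admissible, and let $R\ge1$ and $\sigma,J>0$ be such that
\[
\int v_1^2f\,dv\le\frac J\sigma,\qquad \int_{B(Rn^l,R/8)}f\,dv\ge\sigma J\quad(l=1,2,3).
\]
Then $I(f)\le C(R,\sigma)\big(\rho+D_\eps(f)/J\big)$.
\end{lemma}
\begin{proof}
Let $0\le\chi_l\le1$ be smooth, equal to $1$ on $B(Rn^l,R/8)$ and supported in $B(Rn^l,R/4)$. We set $m_l=\int\chi_lf$ and $u_l=m_l^{-1}\int v\chi_lf$. Then $m_l\ge\sigma J$ and $|u_l-Rn^l|\le R/4$. Since $v_1\ge3R/4$ on the support of $\chi_l$, we also have $\int|\nabla\chi_l|f\le CJ$. An integration by parts in $w$ gives
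\[
\int G\,\chi_l(w)f_*\,dw=m_l\,(v-u_l)\times\xi+\int(v-w)\times\nabla\chi_l(w)\,f_*\,dw .
\]
For $w$ in the support of $\chi_l$ we have $1/k_\eps\le C\jv^3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cross}
|(v-u_l)\times\xi|^2\le C\jv^2+\frac{C\jv^3}J\int k_\eps|G|^2f_*\,dw .
\end{equation}
Now $|e_2\times\xi|^2+|e_3\times\xi|^2\ge|\xi|^2$, and $|u_l-u_1-Re_l|\le R/2$ for $l=2,3$. Therefore
\[
\max_{l=2,3}|(u_l-u_1)\times\xi|\ge\Big(\frac1{\sqrt2}-\frac12\Big)R|\xi| .
\]
It follows that $|\xi|^2$, and then $|v\times\xi|^2$, obey the bound \eqref{eq:cross} with a larger constant. We multiply by $\jv^{-3}f$ and integrate.
\end{proof}

We will control the density by an uncertainty principle.

\begin{lemma}\label{lem:heis}
If $f$ is admissible and $V\ge0$, then
\[
\int_{|v|\ge V}f\le5\int_{|v|\ge V}v_1^2f+\Big(I(f)\int_{|v|\ge V}v_1^2\jv f\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
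The field $X=v_1\big(e_1-v_1v/\jv^2\big)$ satisfies $\Div X\ge1-5v_1^2$, $X\cdot v\ge0$, and
\[
|X\cdot\xi|=\frac{|v_1|}{\jv^2}\big|\xi_1+(v\times e_1)\cdot(v\times\xi)\big|
\le\frac{|v_1|}{\jv}\big(|\xi|^2+|v\times\xi|^2\big)^{1/2}.
\]
If $\theta\ge0$ is smooth, bounded, radial and radially non-decreasing, then
\[
\int\theta(1-5v_1^2)f\le\int f\Div(\theta X)=-\int\theta\,(X\cdot\xi)f .
\]
We let $\theta$ tend to $1_{|v|\ge V}$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Approximate solutions}\label{sec:approximate}

We discretize the transport term by an upwind scheme and add a small Fokker--Planck operator. Let $N\ge2$ and $\eps=1/N$. The unknowns are functions $f_1,\dots,f_N$ of $v$, and the equations are
\begin{equation}\label{eq:app}
\frac{|v_1|}\eps\big(f_i-f_i^{\rm up}\big)=Q_\eps(f_i)+\eps\Div(\nabla f_i+vf_i),
\qquad \eps\sum_{i=1}^N\int f_i\,dv=M .
\end{equation}
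Here $f_i^{\rm up}=f_{i-1}1_{v_1>0}+f_{i+1}1_{v_1<0}$, with $f_0=J_0\mu_0$, $f_{N+1}=J_1\mu_1$ and
\[
J_0=\int_{v_1<0}|v_1|f_1\,dv,\qquad J_1=\int_{v_1>0}|v_1|f_N\,dv .
\]

We associate two functions of $(x,v)$ with a solution. On the cell $(x^-,x^+)=((i-1)\eps,i\eps)$ we set $f(x,v)=f_i(v)$. We let $g$ be continuous in $x$ and affine on each cell, with
\[
g(i\eps,\cdot)=f_i1_{v_1>0}+f_{i+1}1_{v_1<0},\qquad i=0,\dots,N .
\]
Then $g(0)$ and $g(1)$ satisfy \eqref{eq:bc}, and the left-hand side of the first equation in \eqref{eq:app} equals $v_1\partial_xg$. Moreover,
\begin{equation}\label{eq:fg}
f(x,v)=g(x^\pm,v)\quad\mbox{for }\pm v_1>0,\qquad\mbox{so}\qquad
\sup_x\int\psi f\,dv\le2\sup_x\int\psi g\,dv
\end{equation}
for every $\psi=\psi(v)\ge0$.

\begin{proposition}\label{prop:app}
The system \eqref{eq:app} has a solution in which every $f_i$ is admissible. For every test function $\vphi$,
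\begin{equation}\label{eq:moment}
\frac d{dx}\int v_1\vphi g\,dv=\Q_\eps(f,\vphi)+\eps\int(\Delta\vphi-v\cdot\nabla\vphi)f\,dv ,
\end{equation}
and
\begin{equation}\label{eq:Happ}
\Big[\int v_1g\log g\,dv\Big]_{x=0}^{x=1}+\int_0^1D_\eps(f)\,dx+\eps\int_0^1\!\!\int f|\xi|^2\,dv\,dx\le3\eps M .
\end{equation}
\end{proposition}

We obtain the solution as a fixed point. In this section only, constants may depend on $\eps$.

\subsection{The linear problem}
For $0<\alpha<\min_j1/T_j$, let $\mathcal H=L^2(e^{\alpha|v|^2}dv)^N$, with norm $\|\cdot\|$. Let $\mathcal V$ be the subspace on which $\|f\|_{\mathcal V}^2=\|\nabla f\|^2+\|\jv f\|^2$ is finite. The embedding $\mathcal V\subset\mathcal H$ is compact.

Given $p=(p_i)\ge0$ with $\eps\sum\int p_i=M$, we set $A_i=a_\eps*p_i$ and $b_i=(\Div a_\eps)*p_i$. These coefficients are bounded uniformly in $p$, and $A_i\ge0$. The operator
\[
(\mathcal L_pf)_i=\frac{|v_1|}\eps\big(f_i-f_i^{\rm up}\big)-\Div\big((A_i+\eps\,\mathrm{Id})\nabla f_i+(\eps v-b_i)f_i\big)
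\]
defines, through the scalar product of $\mathcal H$, a bounded bilinear form on $\mathcal V$. Since
\[
\int vf_i\cdot\nabla\big(f_ie^{\alpha|v|^2}\big)dv=\int\Big(\alpha|v|^2-\frac32\Big)f_i^2e^{\alpha|v|^2}dv,
\]
we have
\[
\langle\mathcal L_pf,f\rangle\ge\eps\|\nabla f\|^2+\eps\alpha\|vf\|^2-C_1\alpha\|\nabla f\|\|vf\|-C_\alpha\|f\|\|f\|_{\mathcal V},
\]
with $C_1$ independent of $\alpha$. We fix $\alpha\le\eps^2/C_1^2$. Then, uniformly in $p$,
\begin{equation}\label{eq:garding}
\langle\mathcal L_pf,f\rangle\ge c\|f\|_{\mathcal V}^2-\lambda\|f\|^2
\end{equation}
for some $c,\lambda>0$. By the Lax--Milgram theorem, the equation $\lambda f+\mathcal L_pf=\lambda p$ has a unique solution $f=\mathcal T(p)\in\mathcal V$ whenever $p\in\mathcal H$.

The map $f\mapsto f^{\rm up}$ is linear and preserves positivity, so $\langle\mathcal L_pf^+,f^-\rangle\le0$. Testing the equation with $f^-$ and using \eqref{eq:garding}, we get $f\ge0$. Testing each component with $e^{-\alpha|v|^2}$ and summing, we get $\eps\sum\int f_i=M$.

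\subsection{Proof of Proposition \ref{prop:app}}
The compact embedding implies that, for every $\eta>0$, $\|f\|^2\le\eta\|f\|_{\mathcal V}^2+C_\eta\|f\|_{L^1}^2$. Hence $f=\mathcal T(p)$ satisfies
\[
(\lambda+1)\|f\|^2+\frac c2\|f\|_{\mathcal V}^2\le\lambda\|p\|\|f\|+C_2,
\]
with $C_2$ independent of $p$. For large $K\ge\sqrt{C_2}$, the non-empty closed convex set
\[
\Big\{p\in\mathcal H:\ p\ge0,\ \ \eps\sum\int p_i=M,\ \ \|p\|\le K\Big\}
\]
is therefore mapped into itself, and its image is bounded in $\mathcal V$. If $p^n\to p$ in $\mathcal H$, the coefficients converge uniformly, and $\mathcal T(p^n)\to\mathcal T(p)$ by compactness and uniqueness. Schauder's theorem gives a fixed point, which solves \eqref{eq:app}. Testing with $\vphi e^{-\alpha|v|^2}$ gives \eqref{eq:moment}.

Next we test with $\log(f_i+\eta)e^{-\alpha|v|^2}$, where $0<\eta<1$. The function $\beta_\eta(s)=\int_0^s\log(r+\eta)\,dr$ is convex, so
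\[
(f_i-f_i^{\rm up})\log(f_i+\eta)\ge\beta_\eta(f_i)-\beta_\eta(f_i^{\rm up}).
\]
Summing over $i$, we find
\[
\Big[\int v_1\beta_\eta(g)\,dv\Big]_{x=0}^{x=1}
+\eps\sum_i\int\frac{(A_i+\eps\,\mathrm{Id})\nabla f_i\cdot\nabla f_i+f_i(\eps v-b_i)\cdot\nabla f_i}{f_i+\eta}\,dv\le0 .
\]
We let $\eta\to0$, by monotone convergence in the quadratic term and by dominated convergence in the others. This shows that $f|\xi|^2$ is integrable, so the $f_i$ are admissible. It also gives \eqref{eq:Happ}, because $\int v_1g\,dv=0$ at both plates and
\[
\int\Big(\frac{A_i\nabla f_i\cdot\nabla f_i}{f_i}-b_i\cdot\nabla f_i\Big)dv=D_\eps(f_i),
\qquad\int v\cdot\nabla f_i\,dv=-3\int f_i\,dv .
\]
This proves the proposition. \qed

\section{Uniform estimates}\label{sec:uniform}

Let $f$ and $g$ be given by Proposition \ref{prop:app}. We write $J=J_0+J_1$, $D=D_\eps(f(x,\cdot))$ and $I=I(f(x,\cdot))$. From now on, $c$ and $C$ are positive constants that depend only on $M$, $T_j$ and $U_j$, and $\eps$ is small in terms of these data. We keep track of $J$ until we have bounded it from both sides.

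\subsection{Fluxes and entropy production}

\begin{lemma}\label{lem:flux}
We have $J\ge c\sqrt\eps$ and
\begin{equation}\label{eq:basic}
\sum_{j=0,1}\int|v_1|g(j)\Big(\jv^2+\Big|\log\frac{g(j)}J\Big|\Big)dv
+\int_0^1D\,dx+\eps\int_0^1\!\!\int\jv^2f\,dv\,dx\le CJ .
\end{equation}
Moreover, for all $x$,
\begin{equation}\label{eq:pressure}
cJ\le\int v_1^2g\,dv\le CJ,\qquad\int v_1^2f\,dv\le CJ .
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde J=J+\eps$. Note that $L_\eps\vphi=0$ for $\vphi=1$, $v_k$ and $|v|^2$. We integrate \eqref{eq:moment} with $\vphi=|v|^2$ over $(0,1)$. The energy emitted by the plates is at most $CJ$, so
\[
\sum_j\int|v_1|\jv^2g(j)\,dv+\eps\int_0^1\!\!\int\jv^2f\,dv\,dx\le C\tilde J .
\]
In \eqref{eq:Happ} we may replace $\log g$ by $\log(g/\tilde J)$, since the net mass flux vanishes. The emitted particles then contribute at most $C\tilde J$ in absolute value. For the particles arriving at the plates, we apply
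\[
s|\log s|\le s\log s+2s|v|^2+2e^{-|v|^2/2}
\]
with $s=g/\tilde J$. This gives \eqref{eq:basic} with $\tilde J$ in place of $J$, and also $\eps\iint f|\xi|^2\,dv\,dx\le C\tilde J$.

By \eqref{eq:moment}, the function $P=\int v_1^2g\,dv$ satisfies $P'=-\eps\int v_1f\,dv$. Thus
\begin{equation}\label{eq:oscP}
\int_0^1|P'|\,dx\le C(\eps\tilde J)^{1/2}.
\end{equation}
As $P(0)\le C\tilde J$, we get $P\le C\tilde J$, and $\int v_1^2f\,dv\le C\tilde J$ by \eqref{eq:fg}. Consequently
\[
M=-\int_0^1\!\!\int v_1\xi_1f\,dv\,dx\le C\tilde J/\sqrt\eps .
\]
For small $\eps$ this yields $J\ge c\sqrt\eps$ and $\tilde J\le2J$. The right-hand side of \eqref{eq:oscP} is then at most $C\eps^{1/4}J$. Since $P(0)+P(1)\ge cJ$ by \eqref{eq:bc}, the lower bound on $P$ follows.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $J\le C$.
\end{lemma}
\begin{proof}
Let $\vphi=v_1|v_1|\theta(v_1)$, where $0\le\theta\le1$ is smooth, vanishes on $[-2,2]$ and equals $1$ outside $[-3,3]$. If $N_\vphi(v,w)\ne0$, then $|v_1|\ge2$ or $|w_1|\ge2$. By \eqref{eq:pressure}, the integral of $F$ over such pairs is at most $C\rho J$. Using \eqref{eq:near} with $\delta=1$, and \eqref{eq:far} for $|z|\ge1$, we obtain
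\[
\int_0^1|\Q_\eps(f,\vphi)|\,dx\le C\int_0^1\big(\sqrt{D\rho J}+\rho J\big)dx\le CJ .
\]
By \eqref{eq:moment} and \eqref{eq:basic}, $\int v_1\vphi g\,dv\le CJ$ for all $x$. Together with \eqref{eq:pressure}, this gives $\int|v_1|^3g\,dv\le CJ$. H\"older's inequality now implies
\[
cJ\le\int v_1^2g\,dv\le\Big(\int g\,dv\Big)^{1/3}(CJ)^{2/3},
\]
so that $\int g\,dv\ge cJ$ for all $x$. We conclude because $\eps\sum_{i=1}^{N-1}\int g(i\eps)\,dv\le M$.
\end{proof}

\subsection{A lower bound for fast particles}
The reflection $(x,v_1)\mapsto(1-x,-v_1)$ exchanges the plates and preserves the scheme, $\rho$, $D$ and $I$. To prove \eqref{eq:I} below, we may therefore assume that $J_0\ge J/2$.

\begin{lemma}\label{lem:fast}
Suppose that $J_0\ge J/2$. There is $R\ge1$, depending only on the data, such that
\[
\int_{B(Rn^l,R/8)}f(x,v)\,dv\ge cJ\qquad\mbox{for all $x$ and for }l=1,2,3 .
\]
\end{lemma}
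\begin{proof}
We fix $l$ and take $R$ large. Until $R$ is chosen at the end, the constants do not depend on it. We set
\[
B=B(Rn^l,R/8),\qquad\psi(v)=\exp\Big(-\frac{300}{T_0}|v-Rn^l|^2\Big),\qquad\psi_0=\exp\Big(-\frac{3R^2}{T_0}\Big).
\]
Let $\vphi$ be the product of $\psi$ with a standard cutoff at scale $R$, which equals $1$ on $B(Rn^l,R/10)$ and is supported in $B(Rn^l,R/9)$. Then
\begin{equation}\label{eq:testbounds}
|\nabla\vphi|\le CR\,\psi1_B,\qquad|\nabla^2\vphi|\le CR^2\psi1_B,\qquad\psi\le\vphi+\psi_0 .
\end{equation}
We study
\[
S(x)=\int v_1\vphi g\,dv,\qquad m(x)=\int_B\psi f\,dv .
\]

1. Suppose that $|z|<1/R$ and $N_\vphi(v,w)\ne0$. Then the segment $[v,w]$ lies in $B$. Since $|\nabla\log\psi|\le CR$ on $B$, the values of $\psi$ on the segment are comparable, and so $N_\vphi^2\le CR^4\psi\psi_*$. By \eqref{eq:near},
\[
\Big|\iint_{|z|<1/R}F\,L_\eps\vphi\Big|\le CR^{3/2}\sqrt D\,m .
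\]

2. For $|z|\ge1/R$, the first inequality in \eqref{eq:far} and \eqref{eq:testbounds} give
\[
|L_\eps\vphi|\le\frac{CR^2}{|z|}\big((\psi1_B)(v)+(\psi1_B)(w)\big).
\]
If $v\in B$ and $|z|\le1$, then $w_1\ge R/2$. Hence, by \eqref{eq:pressure} and Lemma \ref{lem:upper},
\[
\int_{|z|\ge1/R}\frac{f_*}{|z|}\,dw\le\rho+R\int_{w_1\ge R/2}f_*\,dw\le\rho+C\qquad\mbox{for }v\in B .
\]
These pairs thus contribute at most $CR^2(1+\rho)m$ to $|\Q_\eps(f,\vphi)|$.

3. The last term of \eqref{eq:moment} is bounded by $CR^2m$. On $B$ we have $v_1\ge R/2$, so \eqref{eq:fg}, \eqref{eq:pressure} and \eqref{eq:testbounds} imply
\[
m(x)\le\frac CR\big(S(x^+)+J\psi_0\big).
\]
Altogether,
\[
|S'(x)|\le R\,\omega(x)\big(S(x^+)+J\psi_0\big),\qquad\omega=C\big(1+\rho+\sqrt D\big),
\]
and $\int_0^1\omega\,dx\le C$ by \eqref{eq:basic} and Lemma \ref{lem:upper}. On each cell we get
\[
S(x^-)+J\psi_0\le\Big(1+R\int_{x^-}^{x^+}\omega\,dx\Big)\big(S(x^+)+J\psi_0\big).
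\]
Multiplying these inequalities, we find $S(x^+)+J\psi_0\ge e^{-CR}S(0)$ for every cell.

For large $R$ we have $|v-U_0|\le2R$ on $B(Rn^l,1)$. The boundary condition therefore gives $S(0)\ge cJe^{-2R^2/T_0}$, and
\[
S(x^+)\ge J\Big(c\,e^{-2R^2/T_0-CR}-e^{-3R^2/T_0}\Big).
\]
We fix $R$ so large that the bracket is positive. Since $S(x^+)\le2R\int_Bf(x,v)\,dv$, the lemma is proved.
\end{proof}

We can now apply Lemma \ref{lem:fisher} at every $x$. In view of \eqref{eq:basic}, the factors of $J$ cancel, and we obtain
\begin{equation}\label{eq:I}
\rho\ge cJ,\qquad\int_0^1I\,dx\le C .
\end{equation}

\subsection{Bounds on the density}

\begin{lemma}\label{lem:rho}
We have $J\ge c$ and
\begin{equation}\label{eq:rho}
\|\rho\|_{L^2(0,1)}+\sup_x\int v_1^2\jv f\,dv\le C .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\sup_x\int v_1^2\jv g\,dv$, which is finite. Lemma \ref{lem:heis} with $V=0$ gives $\rho\le CJ+\sqrt{2YI}$. By \eqref{eq:I} and Lemma \ref{lem:upper},
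\[
\|\rho\|_{L^2}^2\le C(J+Y).
\]
We use \eqref{eq:moment} with $\vphi=v_1\jv$, together with \eqref{eq:basic} and \eqref{eq:crude}. For every $\delta\ge1$,
\[
Y\le CJ+C\sqrt{\delta J}\,\|\rho\|_{L^2}+\frac C\delta\|\rho\|_{L^2}^2
\le C\delta^2J+\frac C\delta Y .
\]
Choosing $\delta$ large, we get $Y\le CJ$ and $M^2\le\|\rho\|_{L^2}^2\le CJ$. Both claims follow.
\end{proof}

\subsection{Large velocities}

\begin{lemma}\label{lem:tail}
For $\Lambda\ge1$ and $V\ge0$,
\begin{equation}\label{eq:43}
\Big\|\iint_{\Omega_{\Lambda,V}}F|z|^2\,dv\,dw\Big\|_{L^{4/3}(0,1)}\le\frac{C_\Lambda}{\sqrt{1+V}} .
\end{equation}
Moreover, there is a function $\eta(V)$, independent of $\eps$ and tending to $0$ as $V\to\infty$, such that
\begin{equation}\label{eq:tail}
\int_0^1|\Q_\eps(f,\vphi)|\,dx\le\eta(V)\|\nabla^2\vphi\|_\infty
\end{equation}
for all test functions $\vphi$ that vanish on $B_V$.
\end{lemma}
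\begin{proof}
On $\Omega_{\Lambda,V}$, both $|v|$ and $|w|$ are at least $(V-\Lambda)/2$. Thus \eqref{eq:rho} gives
\[
\iint_{\Omega_{\Lambda,V}}Fz_1^2\le\frac{C_\Lambda\,\rho}{1+V}.
\]
By Lemma \ref{lem:iso}, the function in \eqref{eq:43} is at most $C_\Lambda(1+V)^{-1/2}(\rho+\sqrt{\rho D})$. This proves \eqref{eq:43}, since
\[
\int_0^1(\rho D)^{2/3}dx\le\|\rho\|_{L^2}^{2/3}\|D\|_{L^1}^{2/3}\le C .
\]

Now let $\|\nabla^2\vphi\|_\infty\le1$ and $V\ge\Lambda$. If $|z|<\Lambda$ and $N_\vphi(v,w)\ne0$, then $|v|\ge V$ or $|w|\ge V$, and so $(v,w)\in\Omega_{\Lambda,V}$. By the Cauchy--Schwarz inequality and \eqref{eq:43},
\[
\int_0^1\!\!\iint_{\Omega_{\Lambda,V}}F|z|\le\|\rho\|_{L^2}\Big(\int_0^1\!\!\iint_{\Omega_{\Lambda,V}}F|z|^2\Big)^{1/2}\le C_\Lambda V^{-1/4}.
\]
We use \eqref{eq:near} with $\delta=\Lambda$, and \eqref{eq:far} for $|z|\ge\Lambda$. The left-hand side of \eqref{eq:tail} is then at most $C_\Lambda V^{-1/8}+C/\Lambda$. We let $V\to\infty$ and then $\Lambda\to\infty$.
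\end{proof}

\begin{lemma}\label{lem:tight}
We have
\[
\lim_{V\to\infty}\limsup_{\eps\to0}\Big(\sum_{j=0,1}\int_{|v|\ge V}|v_1|\jv^2g(j)\,dv+\int_0^1\!\!\int_{|v|\ge V}f\,dv\,dx\Big)=0 .
\]
\end{lemma}
\begin{proof}
The two test functions used below vanish on $B_V$, and their second derivatives are bounded uniformly in $V\ge1$.

First we take $\vphi=|v|^2(1-\zeta_V)$, which satisfies $v\cdot\nabla\vphi\ge0$. We integrate \eqref{eq:moment} over $(0,1)$ and use \eqref{eq:tail}. The flux of $\vphi$ arriving at the plates exceeds the emitted flux by at most $C\eta(V)+C\eps$. The emitted flux tends to $0$ as $V\to\infty$, uniformly in $\eps$. This settles the boundary terms.

Next we take $\vphi=v_1\jv(1-\zeta_V)$. Here $|v\cdot\nabla\vphi|\le C|v_1|\jv$. By \eqref{eq:basic}, \eqref{eq:pressure} and the Cauchy--Schwarz inequality, the last term of \eqref{eq:moment} is at most $C\sqrt\eps$ in $L^1(0,1)$. Using \eqref{eq:fg}, we deduce
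\[
\sup_x\int_{|v|\ge2V}v_1^2\jv f\,dv\le2\int_{|v|\ge V}|v_1|\jv^2g(0)\,dv+C\eta(V)+C\sqrt\eps .
\]
The claim for $f$ now follows from Lemma \ref{lem:heis} and \eqref{eq:I}.
\end{proof}

\section{Existence of solutions (Proof of Theorem \ref{thm:main})}\label{sec:existence}

We now write $f^\eps$, $g^\eps$, $\rho^\eps$ and $F^\eps$ for the approximate quantities and let $\eps\to0$. Subsequences are not relabeled.

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
Along a subsequence, $f^\eps$ and $g^\eps$ converge strongly in $L^1((0,1)\times\R^3)$ to the same function $f$.
\end{lemma}
\begin{proof}
Sobolev's inequality for $\sqrt{f^\eps}$ gives $\|f^\eps\|_{L^3(B_V)}\le C_V(\rho^\eps+I(f^\eps))$. By H\"older's inequality, \eqref{eq:I} and \eqref{eq:rho},
\begin{gather}
\int_0^1\!\!\int_{B_V}(f^\eps)^{7/5}\,dv\,dx\le\int_0^1(\rho^\eps)^{4/5}\|f^\eps\|_{L^3(B_V)}^{3/5}\,dx\le C_V,\label{eq:75}\\
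\int_0^1\!\!\int_{B_V}|\nabla_vf^\eps|\,dv\,dx\le C_V\int_0^1\sqrt{\rho^\eps I(f^\eps)}\,dx\le C_V.\label{eq:grad}
\end{gather}

In one space dimension, the compactness of velocity averages is elementary. Let $\psi$ be smooth and compactly supported in $\{v_1>0\}$ or in $\{v_1<0\}$. We apply \eqref{eq:moment} to $\vphi=\psi/v_1$, and use \eqref{eq:crude} with $\delta=1$ and \eqref{eq:fg}. This shows that $\int\psi f^\eps\,dv$ is bounded in $BV(0,1)$.

Let $K$ be a compact subset of $\{v_1\ne0\}$, and let $f^\eps_r$ be the mollification of $f^\eps$ in $v$ at a small scale $r$. For fixed $r$, the family $f^\eps_r$ is smooth in $v$ and of bounded variation in $x$ near $K$, uniformly in $\eps$. Hence it is relatively compact in $L^1((0,1)\times K)$. By \eqref{eq:grad}, it lies within a distance $C_Kr$ of $f^\eps$ in that space. Thus $f^\eps$ is relatively compact there as well. The neighborhood of $v_1=0$ is controlled by \eqref{eq:75}, and large velocities by Lemma \ref{lem:tight}. This proves the claim for $f^\eps$.

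Outside the two boundary cells, $g^\eps(x,v)$ is a convex combination of $f^\eps(x,v)$ and one of $f^\eps(x\pm\eps,v)$. In the boundary cells, the emitted Maxwellians add a mass of order $\eps$. Hence $g^\eps\to f$ too.
\end{proof}

The limit satisfies \eqref{eq:mass}. We may assume that $f^\eps(x,\cdot)\to f(x,\cdot)$ in $L^1(\R^3)$ for a.e.\ $x$. The bounds \eqref{eq:I} and \eqref{eq:rho} pass to the limit by lower semicontinuity. Together with $J\ge c$, they give the properties of $f$ stated in Theorem \ref{thm:main}. In particular, $f(x,\cdot)\in L^3_{\rm loc}$ for a.e.\ $x$.

By \eqref{eq:basic}, Lemma \ref{lem:tight} and the Dunford--Pettis theorem, we may also assume that
\begin{equation}\label{eq:trace}
g^\eps(j)\rightharpoonup\gamma_j\qquad\mbox{weakly in }L^1\big(|v_1|\jv^2dv\big),\quad j=0,1 .
\end{equation}
The limits satisfy \eqref{eq:bc}, and they have finite entropy flux by convexity.

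\subsection{Limit of the collision term}

\begin{lemma}\label{lem:Q}
For every $\vphi\in C_c^\infty([0,1]\times\R^3)$, we have $\Q_\eps(f^\eps,\vphi)\to\Q(f,\vphi)$ in $L^1(0,1)$.
\end{lemma}
\begin{proof}
For $\Lambda\ge1$, let $\Q^\Lambda_\eps$ and $\Q^\Lambda$ be the parts of $\Q_\eps(f^\eps,\vphi)$ and $\Q(f,\vphi)$ that come from $1/\Lambda\le|z|\le\Lambda$. By \eqref{eq:near}, \eqref{eq:far}, \eqref{eq:basic} and \eqref{eq:rho},
\begin{equation}\label{eq:trunc}
\|\Q_\eps(f^\eps,\vphi)-\Q_\eps^\Lambda\|_{L^1(0,1)}\le C_\vphi\Lambda^{-1/2}.
\end{equation}
On $\{1/\Lambda\le|z|\le\Lambda\}$, the functions $L_\eps\vphi$ are bounded and converge uniformly to $L\vphi$. Hence $\Q^\Lambda_\eps\to\Q^\Lambda$ for a.e.\ $x$. Furthermore,
\[
|\Q^\Lambda_\eps|\le C_\vphi\Lambda^3\iint_{|z|\le\Lambda}F^\eps|z|^2\,dv\,dw,
\]
and the right-hand side is bounded in $L^{4/3}(0,1)$ by \eqref{eq:43} with $V=0$. By Vitali's theorem, $\Q^\Lambda_\eps\to\Q^\Lambda$ in $L^1(0,1)$.

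In view of \eqref{eq:trunc}, the sequence $\Q_\eps(f^\eps,\vphi)$ is Cauchy in $L^1(0,1)$, and its limit is the $L^1$ limit of $\Q^\Lambda$ as $\Lambda\to\infty$. The integral defining $\Q(f,\vphi)$ converges absolutely for a.e.\ $x$, so this limit is $\Q(f,\vphi)$.
\end{proof}

By \eqref{eq:moment}, every $\vphi\in C_c^\infty([0,1]\times\R^3)$ satisfies
\[
\Big[\int v_1g^\eps\vphi\,dv\Big]_{x=0}^{x=1}
=\int_0^1\!\!\int v_1g^\eps\partial_x\vphi\,dv\,dx+\int_0^1\Q_\eps(f^\eps,\vphi)\,dx+O(\eps).
\]
Lemmas \ref{lem:compact} and \ref{lem:Q} and the convergence \eqref{eq:trace} give \eqref{eq:weak}. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Conservation laws and entropy (Proof of Theorem \ref{thm:entropy})}\label{sec:entropy}

\subsection{The conservation laws}
Let $\phi$ be one of the functions $1$, $v_k$, $|v|^2/2$, and let $V\ge1$. Since $L_\eps\phi=0$,
\[
\Q_\eps(f^\eps,\phi\zeta_V)=-\Q_\eps\big(f^\eps,\phi(1-\zeta_V)\big).
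\]
By \eqref{eq:tail} and Lemma \ref{lem:Q}, $\|\Q(f,\phi\zeta_V)\|_{L^1(0,1)}\le C\eta(V)$. The weak formulation \eqref{eq:weak} then gives
\[
\Big|\int v_1\phi\zeta_Vf(x,v)\,dv-\int v_1\phi\zeta_V\gamma_j\,dv\Big|\le C\eta(V)
\qquad\mbox{for a.e.\ $x$ and }j=0,1 .
\]
As $|v_1|\jv^2\gamma_j$ is integrable, we can let $V\to\infty$. The mass flux vanishes by \eqref{eq:bc}. This proves (i).

\subsection{The entropy inequality}
We write
\[
\int_0^1D_\eps(f^\eps)\,dx=2\big\|k_\eps^{1/2}\,z\times(\nabla_v-\nabla_w)\sqrt{F^\eps}\big\|_{L^2((0,1)\times\R^6)}^2 .
\]
By Lemma \ref{lem:compact}, $\sqrt{F^\eps}\to\sqrt F$ in $L^1_{\rm loc}$. The function inside the norm therefore converges in the sense of distributions on $\{z\ne0\}$, and
\[
\int_0^1D(f)\,dx\le\liminf_{\eps\to0}\int_0^1D_\eps(f^\eps)\,dx .
\]
In the boundary term of \eqref{eq:Happ}, the contribution of the emitted particles converges. That of the arriving particles is lower semicontinuous under \eqref{eq:trace}. Hence
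\begin{equation}\label{eq:H}
\int_0^1D(f)\,dx+\int v_1\gamma_1\log\gamma_1\,dv-\int v_1\gamma_0\log\gamma_0\,dv\le0 .
\end{equation}

By (i), $\int v_1^2\gamma_j\,dv=\int v_1^2f\,dv>0$, so $J_0$ and $J_1$ are positive. We set
\[
H_j=\int|v_1|\gamma_j\log\frac{\gamma_j}{J_j\mu_j}\,dv .
\]
The integrand vanishes for emitted particles. By Jensen's inequality, $H_j\ge0$, with equality only if $\gamma_j=J_j\mu_j$ on $\R^3$. Again by (i),
\[
\int v_1\gamma_j\log(J_j\mu_j)\,dv=-\frac{q-U_j\cdot\Pi}{T_j}.
\]
Thus \eqref{eq:H} takes the form
\[
\int_0^1D(f)\,dx+H_0+H_1\le\frac{q-U_1\cdot\Pi}{T_1}-\frac{q-U_0\cdot\Pi}{T_0},
\]
which implies \eqref{eq:clausius}.

Suppose finally that the right-hand side vanishes. Then $\gamma_j=J_j\mu_j$ for $j=0,1$, and $D(f)=0$ for a.e.\ $x$. Let $\vphi\in C_c^\infty(\R^3)$. Since $f(x,\cdot)\in W^{1,1}_{\rm loc}$, the identity \eqref{eq:ibp} applies with $Z=a(\nabla\vphi-\nabla\vphi_*)$ and $\kappa=1_{1/\Lambda\le|z|\le\Lambda}$. It gives $\Q^\Lambda=0$ for every $\Lambda$, and so $\Q(f,\vphi)=0$. By \eqref{eq:weak}, $\gamma_0=\gamma_1$, which forces $(T_0,U_0)=(T_1,U_1)$. This proves (ii). \qed

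\begin{thebibliography}{99}

\bibitem{ABN} D. Albritton, J. Bedrossian and M. Novack, \emph{Kinetic shock profiles for the Landau equation}, arXiv preprint, 2024.

\bibitem{ACI} L. Arkeryd, C. Cercignani and R. Illner, \emph{Measure solutions of the steady Boltzmann equation in a slab}, Comm. Math. Phys. 142 (1991), 285--296.

\bibitem{AN1} L. Arkeryd and A. Nouri, \emph{The stationary Boltzmann equation in the slab with given weighted mass for hard and soft forces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 533--556.

\bibitem{AN2} L. Arkeryd and A. Nouri, \emph{$L^1$ solutions to the stationary Boltzmann equation in a slab}, Ann. Fac. Sci. Toulouse Math. (6) 9 (2000), 375--413.

\bibitem{CM} K. Carrapatoso and S. Mischler, \emph{The Landau equation in a domain}, arXiv preprint, 2024.

\bibitem{D} L. Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. 269 (2015), 1359--1403.

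\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. 74 (2021), 932--1020.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, \emph{Non-isothermal boundary in the Boltzmann theory and Fourier law}, Comm. Math. Phys. 323 (2013), 177--239.

\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang and Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020), 1389--1454.

\bibitem{LMV} J. F. Luciani, P. Mora and J. Virmont, \emph{Nonlocal heat transport due to steep temperature gradients}, Phys. Rev. Lett. 51 (1983), 1664--1667.

\bibitem{SH} L. Spitzer and R. H\"arm, \emph{Transport phenomena in a completely ionized gas}, Phys. Rev. 89 (1953), 977--981.

\bibitem{V1} C. Villani, \emph{On the Cauchy problem for Landau equation: sequential stability, global existence}, Adv. Differential Equations 1 (1996), 793--816.

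\bibitem{V2} C. Villani, \emph{On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations}, Arch. Ration. Mech. Anal. 143 (1998), 273--307.

\end{thebibliography}

\end{document}
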